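# Moving the Centres: Learning Homotopy and Isotopy of Sets of Positive Reach Beyond the Niyogi–Smale–Weinberger Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a sample, of density $\varepsilon$ and noise $\delta$, of a set $\mathcal S$ of reach at least $\mathcal R$. Attali et al. determined exactly when a union of equal balls centred at $P$ is guaranteed to deformation-retract onto $\mathcal S$. We show that their bounds can be exceeded by choosing other centres.

- In every fixed dimension, a polynomial-time *peeling* algorithm succeeds on a strictly larger region of parameters, for sets and for manifolds. Its output deformation-retracts onto $\mathcal S$ and is ambient isotopic to a thickening of $\mathcal S$.
- For manifolds, part of the gain is independent of the dimension. For connected surfaces in $\mathbb R^3$, the admissible Hausdorff distance grows from $(3-\sqrt8)\mathcal R$ to $(\sqrt2-1)\mathcal R$.
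- If running time is ignored, the tight bound for isotopic reconstruction is $\varepsilon+\delta<\mathcal R$. This condition suffices in every complete Riemannian manifold, with no assumption on the curvature.

## 1 Introduction

How poor may a sample be if it is still to reveal the topology of a shape? How much of what it reveals can be extracted efficiently?

Niyogi, Smale, and Weinberger [13] proved that a union of balls centred at a good sample of a manifold has the homotopy type of the manifold. Attali, Dal Poz Kouřimská, Fillmore, Ghosh, Lieutier, Stephenson, and Wintraecken [3] gave this theorem its sharp form. Suppose that every point of a set $\mathcal S$ of reach at least $\mathcal R$ is within $\varepsilon$ of $P$, and every point of $P$ is within $\delta$ of $\mathcal S$. They show that some union of equal balls centred at $P$ deformation-retracts onto $\mathcal S$ if

$$\mathcal R-\delta\ \ge\ \tfrac1{\sqrt2}(\mathcal R+\varepsilon). \tag{1}$$

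For a manifold and $\delta\le\varepsilon$, it suffices that

$$(\mathcal R-\delta)^2-\varepsilon^2\ \ge\ (4\sqrt2-5)\mathcal R^2. \tag{2}$$

Both bounds are tight for balls centred at the sample.

In this article the output is still a union of equal balls, but we choose the centres. We start from all lattice points that might lie near $\mathcal S$ and repeatedly delete an exposed point whose outward direction is contradicted by the sample. Points close to $\mathcal S$ are never deleted. The survivors satisfy constraints that the sample itself need not satisfy, and these lead to better bounds.

## 2 State-of-the-art

### 2.1 Homotopy learning

To our knowledge, (1) and (2) are the best published conditions for an efficiently computable set that deformation-retracts onto $\mathcal S$. The results of [3] remain the tool used in recent work such as [12]. Persistent homology recovers the homology, though not a set, when the Hausdorff distance is below $\mathcal R/4$ [8, 10].

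Attali and Lieutier [4] asked whether efficient reconstruction is possible under such weak conditions. They gave a search procedure with no time bound and showed that a related simplification problem is NP-complete. For noiseless surfaces in $\mathbb R^3$, the practical algorithm of [2] returns a triangulation when $\varepsilon\le0.178\,\mathcal R$.

### 2.2 Isotopy and surface reconstruction

We borrow several ideas.

- Deducing an isotopy from a transversal vector field is standard for distance functions; see Chazal, Cohen-Steiner, and Lieutier [7].
- Carving a shape out of a larger one goes back to Boissonnat [6].
- Sorting empty balls into inner and outer ones is the principle of the power crust [1].
- Chazal, Lieutier, Rossignac, and Whited [9] used a median surface to show that two hypersurfaces closer than their reach are isotopic. Section 5 adapts this idea to arbitrary sets of positive reach in Riemannian manifolds.

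## 3 Contribution

### 3.1 Subsets of Euclidean space

Put
$$J_d=\sqrt{\frac{d-1}{2d}}<\frac1{\sqrt2}.$$
In essence, Theorem 5 replaces the constant $1/\sqrt2$ behind (1) and (2) by $J_d$. Theorems 6 and 7 give gains for manifolds that persist as $d\to\infty$. Theorem 8 reaches the optimal bound. The table lists the resulting thresholds for $\varepsilon/\mathcal R$, truncated to three decimals.

| Shape | Time | $\delta=\varepsilon$: [3] | here | $\delta=0$: [3] | here |
|---|---|---|---|---|---|
| Set in $\mathbb R^2$ | polynomial | 0.171 | **0.333** | 0.414 | **0.618** |
| Set in $\mathbb R^3$ | polynomial | 0.171 | **0.267** | 0.414 | **0.618** |
| Manifold, any $d$ | polynomial | 0.171 | **0.187** | 0.585 | **0.612** |
| Connected hypersurface, any $d$ | polynomial | 0.171 | **0.292** | 0.585 | **0.765** |
| Connected surface in $\mathbb R^3$ | polynomial | 0.171 | **0.414** | 0.585 | **0.910** |
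| Set, any $d$ | exponential | 0.171 | **0.5** | 0.414 | **1** |

The last row is tight for every method (Proposition 9). We do not obtain polynomial time in the whole range $\varepsilon+\delta<\mathcal R$, and we do not claim that the other rows are tight. Proposition 10 shows that a method covering the whole range must break the symmetries of its input.

### 3.2 Subsets of Riemannian manifolds

The Riemannian bounds of [3] depend on a lower bound for the sectional curvature and deteriorate as that bound tends to $-\infty$. Theorem 11 shows that $\varepsilon+\delta<\mathcal R$ suffices for isotopic reconstruction whatever the curvature. It makes no algorithmic claim.

## 4 Results for subsets of Euclidean space

### 4.1 Setting

We write $d_A$ for the distance to a set $A$, and $A^{\boxplus r}=\{d_A\le r\}$.

> **Standing assumption.** The set $\mathcal S\subset\mathbb R^d$, $d\ge2$, is compact and non-empty, with reach at least $\mathcal R>0$. The compact set $P$ is an *$(\varepsilon,\delta)$-sample* of $\mathcal S$: we have $\mathcal S\subseteq P^{\boxplus\varepsilon}$ and $P\subseteq\mathcal S^{\boxplus\delta}$, with $0\le\varepsilon,\delta<\mathcal R$. When $\mathcal S$ is a submanifold without boundary, we call it $\mathcal M$.

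In algorithmic statements, $P$ consists of $n$ rational points, and $d,\mathcal R,\varepsilon,\delta$ are known constants. Our conditions are strict inequalities, so these constants may be taken rational. **In the proofs of this section and of the appendix, we scale so that $\mathcal R=1$.**

We use the following facts from Federer [11, Section 4]. The function $d_{\mathcal S}$ is $C^1$ on $\{0<d_{\mathcal S}<1\}$. If $x$ lies in this set, has closest point $q_0$, and $v_0=\nabla d_{\mathcal S}(x)$, then $d_{\mathcal S}(q_0+uv_0)=u$ for $0\le u\le1$. A manifold of positive reach is $C^1$, and for it this identity holds for every unit normal vector.

**Definition 1.** A set $X$ is an *isotopic thickening* of $\mathcal S$ if an ambient isotopy that fixes $\mathcal S$ pointwise carries $X$ onto $\mathcal S^{\boxplus c}$ for some $c\in(0,\mathcal R)$.

The value of $c$ is immaterial. Such an $X$ deformation-retracts onto $\mathcal S$, because $\mathcal S^{\boxplus c}$ does.

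We summarize the quality of the sample by two numbers:

$$
(h,\ell)=\begin{cases}\Big(\mathcal R-\dfrac{(\mathcal R-\delta)^2-\varepsilon^2}{\mathcal R},\ \dfrac h2\Big)&\text{for a manifold with }\delta\le\varepsilon,\\[2mm] (\varepsilon+\delta,\ \varepsilon)&\text{otherwise.}\end{cases}
$$

Condition (2) then reads $h\le(6-4\sqrt2)\mathcal R$. Let $\Psi(u)=u^2+2\ell u+\varepsilon^2$. The next lemma restates the covering estimates of [3, Appendix A.2].

**Lemma 2.** *We have $d_P\ge d_{\mathcal S}-\delta$ and $d_P^2\le\Psi(d_{\mathcal S})$. Moreover, $\Psi(1-h)=(1-\delta)^2$.*

*Proof.* Only the second inequality for manifolds needs an argument. Let $y=q_0+u\nu$, where $q_0$ is a closest point of $y$ and $\nu$ is a unit normal. Pick $p\in P$ with $|p-q_0|\le\varepsilon$. Expanding $|p-(q_0-\nu)|\ge1-\delta$ gives $2\langle q_0-p,\nu\rangle\le1+\varepsilon^2-(1-\delta)^2=2\ell$. Hence $|y-p|^2\le\Psi(u)$. ∎

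### 4.2 The geometric argument

Fix $\rho>0$ and a polynomial $\Phi(u)=u^2+2\lambda u+\Phi(0)$ with $0\le\lambda<1$. Call a point $q$ *plausible* if

$$d_P(y)^2\le\Phi(|y-q|)\qquad\text{for all }y\in\mathbb R^d.$$

Call a unit segment $[q,q+v]$ *admissible* if $q$ is plausible and $d_P(q+v)\ge\rho$. For $\Phi=\Psi$ and $\rho=1-\delta$, every unit normal segment of $\mathcal S$ is admissible.

The next theorem says that admissible directions cannot surround a point. The dimension enters as it does in Jung's theorem, through the number of directions needed to surround a point.

**Theorem 3.** *Put $L=1+\lambda$, $s=L/2$, $t=1-s$ and $D=\Phi(1)-\rho^2$. Assume that*

$$D<\min\Big\{L,\ \frac{d+1}{2d}L^2\Big\}. \tag{3}$$

*Let $[q_i,q_i+v_i]$, $0\le i\le d$, be admissible segments through a common point $x=q_i+t_iv_i$, with $t_1=\dots=t_d=t\le t_0<1$. Then $0\notin\operatorname{conv}\{v_0,\dots,v_d\}$.*

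*Proof.* Suppose otherwise. Take $x$ as the origin, and write $s_i=1-t_i\in(0,s]$ and $z_i=s_iv_i$. Then $d_P(z_i)\ge\rho$, and there are weights $\omega_i\ge0$ of sum one with $\sum\omega_iz_i=0$. Put $\sigma^2=\sum\omega_is_i^2$.

*Step 1: one inequality for each segment.* Fix $i$ and $0\le\theta\le\min\{\omega_i,t_i\}$. Subtract $\theta$ from $\omega_i$ and divide all the weights by $1-\theta$. The new barycentre of the $z_j$ is $y=-av_i$, where $a=\theta s_i/(1-\theta)\le t_i$. Let $p\in P$ be closest to $y$. Averaging the inequalities $\rho^2\le|p-z_j|^2$ with the new weights gives

$$\rho^2\le d_P(y)^2-a^2+\frac{\sigma^2-\theta s_i^2}{1-\theta}.$$

Since $q_i$ is plausible and $|y-q_i|=t_i-a$, we have
$$d_P(y)^2-a^2\le\Phi(t_i-a)-a^2=\Phi(t_i)-2a(t_i+\lambda).$$
Multiply by $1-\theta$ and use $\Phi(1)-\Phi(t_i)=2s_i(t_i+\lambda)+s_i^2=2Ls_i-s_i^2$. This yields

$$(1-\theta)D\ \ge\ 2Ls_i-s_i^2-\sigma^2. \tag{4}$$

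*Step 2: we have $\omega_i<t_i$ for every $i$.* If $\omega_i\ge t_i$, then $\sigma^2\le t_is_i^2+s_is^2$. Taking $\theta=t_i$ in (4) and dividing by $s_i$, we get

$$D\ge2L-s^2-(1-t_i^2)\ge2L-s^2-(1-t^2)=2L-2s=L.$$

This contradicts (3).

*Step 3: summation.* We may now take $\theta=\omega_i$. Write $s_0=\kappa s$ with $0<\kappa\le1$, and put $A=\omega_0(1-\kappa^2)$, so that $\sigma^2=s^2(1-A)$. By (3), $D<\frac{2(d+1)}ds^2$. Thus (4) gives

$$
\begin{aligned}
\tfrac{2(d+1)}d(1-\omega_i)&>2+A\qquad(1\le i\le d),\\
\tfrac{2(d+1)}d(1-\omega_0)&>2+A-(1-\kappa)(3-\kappa).
\end{aligned}
$$

Let $W=(d+1)\omega_0$. Adding all $d+1$ inequalities gives $W(1-\kappa^2)<(1-\kappa)(3-\kappa)$. Hence $\kappa<1$ and $W<\frac{3-\kappa}{1+\kappa}$.

Adding only the first $d$ gives
$$2W-2>\tfrac{d^2}{d+1}W(1-\kappa^2)\ge\tfrac43W(1-\kappa^2).$$
Therefore

$$\tfrac23(1-\kappa^2)<1-\frac1W<\frac{2(1-\kappa)}{3-\kappa}.$$

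It follows that $(1+\kappa)(3-\kappa)<3$, which is false for $\kappa\in[0,1]$. ∎

### 4.3 The peeling algorithm

The algorithm has two parameters: a radius $t\in(0,\frac12]$ and a small resolution $\eta\in(0,t)$. Let $G$ be a lattice with $G^{\boxplus\eta}=\mathbb R^d$. Set

$$\Phi(u)=\Psi(u+\eta),\qquad\gamma=\eta+2\sqrt{\eta/t},\qquad\rho=1-\delta-\gamma.$$

A unit vector $v$ is *$t$-exposed* at a point $q$ of a finite set $Q$ if $d_Q(q+tv)=t$.

> **Peeling.** Let $Q$ be the set of plausible points of $G$. While some $q\in Q$ has a $t$-exposed direction $v$ with $d_P(q+v)<\rho$, delete $q$ from $Q$. Return $X=Q^{\boxplus t}$.

Plausible points lie within $\sqrt{\Phi(0)}$ of $P$, so there are $O(n)$ of them in $G$. Each test is an existential sentence in at most $d+1$ real variables, with $O(n)$ polynomial conditions of degree at most two. For fixed $d$, such sentences are decidable in polynomial time [5]. Peeling therefore runs in polynomial time.

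Let $Q_{\mathcal S}=G\cap\mathcal S^{\boxplus\eta}$. This set is within Hausdorff distance $\eta$ of $\mathcal S$.

**Lemma 4.** *If $v$ is $t$-exposed at $q$ in $Q_{\mathcal S}$, then $d_{\mathcal S}(q+v)\ge1-\gamma$.*

*Proof.* Let $x=q+tv$ and $t_0=d_{\mathcal S}(x)$. Then $|t_0-t|\le\eta$, so $0<t_0<1$. Put $v_0=\nabla d_{\mathcal S}(x)$ and $z_0=x+(1-t_0)v_0$. Since $d_{\mathcal S}(z_0)=1$,

$$(1-\eta)^2\le|z_0-q|^2=(1+t-t_0)^2-t(1-t_0)|v-v_0|^2.$$

Hence $t(1-t_0)|v-v_0|^2\le4\eta$, and
$$|q+v-z_0|\le|t-t_0|+(1-t_0)|v-v_0|\le\gamma.\qquad∎$$

By Lemma 2, every point within $\eta$ of $\mathcal S$ is plausible. As long as $Q\supseteq Q_{\mathcal S}$, a direction exposed in $Q$ at a point of $Q_{\mathcal S}$ is also exposed in $Q_{\mathcal S}$. By Lemma 4, that point is not deleted. The final set $Q$ thus has two properties.

- **(Q1)** $d_Q\le d_{\mathcal S}+\eta$.
- **(Q2)** If $d_Q(x)=t$ and $q\in Q$ is closest to $x$, then $[q,q+v]$ is admissible for $v=(x-q)/t$.

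### 4.4 Bounds on the sampling parameters

The four theorems below are proved in the appendix.

**Theorem 5.** *Assume one of the following.*

*(a) The parameters satisfy*
$$\mathcal R-\delta>\max\Big\{J_d(\mathcal R+\varepsilon),\ \sqrt{\varepsilon(\mathcal R+\varepsilon)}\Big\}.$$

*(b) The set $\mathcal S$ is a manifold, $\delta\le\varepsilon$, and*
$$(\mathcal R-\delta)^2-\varepsilon^2>\frac{3J_d-1}{J_d+1}\,\mathcal R^2.$$

*Then peeling, with suitable $t$ and $\eta$, returns an isotopic thickening of $\mathcal S$ in polynomial time.*

The region (a) strictly contains (1), because both terms of the maximum are smaller than $(\mathcal R+\varepsilon)/\sqrt2$. The constant in (b) increases with $J_d$ and would equal $4\sqrt2-5$ at $J_d=1/\sqrt2$. So (b) strictly contains (2).

The retraction in Theorem 5 need not follow the closest point projection. For manifolds, we can keep that property and also remove the dependence on $d$.

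**Theorem 6.** *Let $\mathcal M$ be a manifold of any dimension and codimension, and let $h<\frac38\mathcal R$. Then peeling with $t=\frac38\mathcal R$ and small $\eta$ returns an isotopic thickening of $\mathcal M$, which deformation-retracts onto $\mathcal M$ along the closest point projection.*

For $\delta\le\varepsilon$, this replaces $4\sqrt2-5\approx0.657$ in (2) by $5/8$. For $\delta\ge\varepsilon$, the condition is $\varepsilon+\delta<\frac38\mathcal R$, which is again weaker than (1).

**Theorem 7.** *Let $\mathcal M$ be a connected hypersurface, bounding the compact domain $\Omega$. Assume that*
$$h<2\min\Big\{(1-J_d)\mathcal R,\ \sqrt{(\mathcal R-\delta)^2-\varepsilon^2}\Big\}.$$
*Then a finite union of balls $X$ that is ambient isotopic to $\Omega$ can be computed in polynomial time. In particular, $\partial X$ is ambient isotopic to $\mathcal M$.*

**Theorem 8.** *If $\varepsilon+\delta<\mathcal R$, then a finite union of equal balls that is an isotopic thickening of $\mathcal S$ can be computed in time $2^{O(n)}$ times a polynomial in the input size.*

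### 4.5 Tightness of the bounds on the sampling parameters

**Proposition 9.** *If $\varepsilon+\delta\ge\mathcal R$, there are two sets of reach at least $\mathcal R$ in $\mathbb R^d$ with different homology and a common $(\varepsilon,\delta)$-sample. If $\varepsilon+\delta>\mathcal R$, the sample can be taken finite, and there are also such examples among closed one-dimensional manifolds in $\mathbb R^4$.*

*Proof.* The set $\{1-\delta\le|x|\le3\}$ is a sample of both the ball $\{|x|\le3\}$ and the shell $\{1\le|x|\le3\}$.

Now let $\varepsilon+\delta>1$. Let $F_k\subset\mathbb R^2$ be the vertex set of a regular $k$-gon of side 2, let $C_k$ be its circumcircle, and put $A_k=C_k\cap F_k^{\boxplus\delta}$. For large $k$ we have $C_k\subseteq A_k^{\boxplus\varepsilon}$. The manifolds $C_k\times F_{k+1}$ and $F_k\times C_{k+1}$ have reach 1, and they have $k+1$ and $k$ components respectively. The set $(A_k\times F_{k+1})\cup(F_k\times A_{k+1})$ is a sample of both.

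To obtain finite samples, decrease $\varepsilon$ slightly and pass to a dense enough finite subset. ∎

**Proposition 10.** *Let $d=2$ and $\delta>\frac23\mathcal R$. No rule $P\mapsto X(P)$ that commutes with rotations always returns a set that deformation-retracts onto $\mathcal S$, even when $\varepsilon=0$.*

*Proof.* Let $P$ be the vertex set of a regular $3k$-gon centred at the origin. Let $\mathcal S$ consist of every third vertex, scaled so that consecutive points of $\mathcal S$ are at distance 2. For large $k$, the set $P$ is a $(0,\delta)$-sample of $\mathcal S$.

A correct output $X$ is invariant under the rotations of $P$, so it contains $P$. It has $k$ components, each contractible. Some component $X_0$ contains two vertices and is therefore invariant under a non-trivial rotation.

Join these two vertices by a path in $X_0$. If $X_0$ missed the origin, the rotated copies of this path would form a loop of non-zero winding number. So $X_0$ contains the origin. It is then invariant under all rotations of $P$ and contains $P$, which forces $k=1$. ∎

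## 5 Results for subsets of Riemannian manifolds

### 5.1 Setting

Let $\mathcal N$ be a smooth complete Riemannian manifold. The *cut locus reach* of a compact set $\mathcal S\subset\mathcal N$ is the distance from $\mathcal S$ to the set of points that have more than one shortest path to $\mathcal S$ [3]. Suppose that it is at least $\mathcal R$.

By [3, Appendix B.1], every $x$ with $0<d_{\mathcal S}(x)<\mathcal R$ lies on a unique unit-speed geodesic $c:[0,\mathcal R]\to\mathcal N$ with $d_{\mathcal S}(c(u))=u$. We call it a *normal geodesic*. By uniqueness and compactness, it depends continuously on $x$. Normal geodesics therefore identify $\{0<d_{\mathcal S}<\mathcal R\}$ with $\Sigma\times(0,\mathcal R)$, where $\Sigma=\{d_{\mathcal S}=\mathcal R/2\}$ is compact.

In such a product, the region below the graph of one continuous function can be *slid* onto the region below another, by moving each fibre piecewise linearly. This gives an ambient isotopy supported in an arbitrarily small neighbourhood of the region between the two graphs.

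### 5.2 Bounds on the sampling parameters

**Theorem 11.** *Let $\varepsilon+\delta<r<\mathcal R$, and let $P$ be an $(\varepsilon,\delta)$-sample of $\mathcal S$. Choose any compact set $\mathcal S'$ of cut locus reach at least $\mathcal R$ of which $P$ is an $(\varepsilon,\delta)$-sample. Then $(\mathcal S')^{\boxplus r}$ is an isotopic thickening of $\mathcal S$.*

The choice of $\mathcal S'$ uses only $P$ and the parameters, and at least one choice exists.

*Proof.* Put $H=\varepsilon+\delta$, so that $|d_{\mathcal S}-d_{\mathcal S'}|\le H<\mathcal R$. Consider

$$Y=\{d_{\mathcal S}+d_{\mathcal S'}\le\mathcal R\}.$$

The defining inequality is strict on $\mathcal S\cup\mathcal S'$, and both distances are less than $\mathcal R$ on $Y$.

Along a normal geodesic $c$ of $\mathcal S$, the function $F(u)=u+d_{\mathcal S'}(c(u))$ is non-decreasing, and $F(0)<\mathcal R<F(\mathcal R)$. We claim that it takes the value $\mathcal R$ only once.

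Otherwise, $d_{\mathcal S'}(c(u))=\mathcal R-u$ on an interval $[u_1,u_2]\subset(0,\mathcal R)$ with $u_1<u_2$. Then $c|_{[u_1,u_2]}$ is the beginning of the shortest path from $c(u_1)$ to $\mathcal S'$. The normal geodesic of $\mathcal S'$ through $c(u_1)$ is therefore $u\mapsto c(\mathcal R-u)$. Its endpoint $c(0)\in\mathcal S$ is at distance $\mathcal R>H$ from $\mathcal S'$, a contradiction.

So $Y$ is the region below a continuous graph in the normal coordinates of $\mathcal S$. By symmetry, the same holds in the normal coordinates of $\mathcal S'$. Slide $(\mathcal S')^{\boxplus r}$ onto $Y$ along the normal geodesics of $\mathcal S'$. Then slide $Y$ onto $\mathcal S^{\boxplus r}$ along those of $\mathcal S$. The compact set $\mathcal S$ lies strictly below all the graphs involved, so both isotopies can be chosen to fix it. ∎

By Proposition 9, the bound cannot be improved, already in flat space.

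## 6 Future work

The main open question is whether Theorem 8 has a polynomial-time version. A more modest one is whether, for general sets, some polynomial-time method improves on (1) by an amount independent of $d$. It would also be interesting to extend peeling to curved ambient spaces, where Step 1 of Theorem 3 has no immediate analogue.

## Appendix: The technical statements and proofs

### A.1 From transversality to isotopy

Suppose that near a point $x$, a function $f$ is the minimum of finitely many $C^1$ functions, all equal to $f(x)$ at $x$. We say that a vector $w$ *ascends* $f$ at $x$ if it has positive inner product with all their gradients at $x$. For $f=d_Q$ with $Q$ finite, these gradients are the unit vectors pointing to $x$ from its closest points in $Q$. We denote this set of vectors by $V(x)$.

The following is a form of the standard isotopy lemma; compare [7].

**Lemma 12.** *Let $f,g:\mathbb R^d\to\mathbb R$ be continuous, with $K=\{a\le f\le b\}$ compact, $g<0$ on $\{f\le a\}$, and $g>0$ on $\{f\ge b\}$. Suppose that at each $x\in K$ some vector ascends $f$, and that it also ascends $g$ if $g(x)=0$. Let $a<c<b$. Then an ambient isotopy carries $\{g\le0\}$ onto $\{f\le c\}$. It can be chosen to fix any given compact subset of $\{g<0\}\cap\{f<c\}$.*

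*Proof.* Ascending is an open condition in $x$ and a convex condition in $w$. A partition of unity therefore gives a smooth, compactly supported vector field that ascends $f$ on $K$ and ascends $g$ on $\{g=0\}$.

Along its integral curves in $K$, the function $f$ increases at a rate bounded below by a positive constant. The flow thus identifies $K$ with $\{f=a\}\times[a,b]$. On each fibre, $g$ starts negative, ends positive, and is strictly increasing near each of its zeros. So it has exactly one zero, which depends continuously on the fibre. Slide this graph onto the level $c$, as in Section 5.1. ∎

### A.2 Sets of positive reach

**Proof of Theorem 5.** We first check (3) for $\Phi=\Psi$ and $\rho=1-\delta$. Note that $\frac{d+1}{2d}=1-J_d^2$.

In case (a), we treat $\mathcal S$ as a general set. Then $L=1+\varepsilon$ and $D=L^2-(1-\delta)^2$, so (3) is exactly the hypothesis.

In case (b), $L=1+\ell$ and $D=4\ell=L^2-(1-\ell)^2$. So (3) says that $\ell<\frac13$ and $\ell<\frac{1-J_d}{1+J_d}$. The second inequality is the hypothesis, since $2\ell=1-(1-\delta)^2+\varepsilon^2$. It implies the first because $J_d\ge\frac12$.

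Run peeling with $t=(1-\ell-\eta)/2$. For small $\eta$, condition (3) still holds with the $\Phi$ and $\rho$ of the algorithm, for which $\lambda=\ell+\eta$.

If $y\in X$, then $y$ is within $t$ of a plausible point, so

$$d_P(y)^2\le\Phi(t)=\rho^2+D-3s^2<\rho^2.$$

Hence $d_{\mathcal S}<\rho+\delta\le1-\eta$ on $X$.

Let $d_Q(x)=t$. By (Q1), $t-\eta\le d_{\mathcal S}(x)<1-\eta$. Let $q_0\in\mathcal S$ be closest to $x$, and put $v_0=\nabla d_{\mathcal S}(x)$. The unit segment
$$[\,q_0-\eta v_0,\ q_0+(1-\eta)v_0\,]$$
is admissible by Lemma 2. It contains $x$ at distance $t_0=d_{\mathcal S}(x)+\eta\in[t,1)$ from its first endpoint. By (Q2), each $v\in V(x)$ is the direction of an admissible segment that contains $x$ at distance $t$ from its first endpoint.

Suppose that $0\in\operatorname{conv}(\{v_0\}\cup V(x))$. By Carathéodory's theorem with one prescribed vertex, $0$ lies in the convex hull of $v_0$ and $d$ elements of $V(x)$, with repetitions allowed. Theorem 3 excludes this. So some vector ascends both $d_{\mathcal S}$ and $d_Q$ at $x$.

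At the other points of $\{0<d_{\mathcal S}<1\}$, the gradient ascends $d_{\mathcal S}$. Apply Lemma 12 with $f=d_{\mathcal S}$, $g=d_Q-t$, $a=(t-\eta)/2$ and $b=1-\eta$. ∎

**Proof of Theorem 8.** Put $m=(1-\varepsilon-\delta)/4$. Choose $\eta<m$ so small that
$$\gamma':=2\eta+2\sqrt{\eta/m}<m^3/4.$$
Search through the $2^{O(n)}$ subsets $Q$ of $G\cap P^{\boxplus(\varepsilon+\eta)}$ for one such that:

- $P\subseteq Q^{\boxplus(\delta+\eta)}$;
- $d_Q(q+v)\ge1-\gamma'$ whenever $v$ is $m$-exposed at $q\in Q$.

By Lemma 4, the set $Q_{\mathcal S}$ qualifies. Take any qualifying $Q$ and return $Q^{\boxplus(1-2m)}$.

We have $|d_Q-d_{\mathcal S}|\le\varepsilon+\delta+\eta\le1-3m$. So the function $g=d_Q+d_{\mathcal S}-1$ is negative where either distance is at most $m$, and positive where either is at least $1-m$.

Let $u=d_Q(x)\in[m,1-m]$ and $v,v'\in V(x)$. The direction $v$ is $m$-exposed at $q=x-uv$, and $x-uv'\in Q$. Hence

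$$(1-\gamma')^2\le|(1-u)v+uv'|^2=1-u(1-u)|v-v'|^2.$$

This gives $|v-v'|^2\le4\gamma'/m<m^2$. In particular, $v$ ascends $d_Q$ at $x$.

Suppose moreover that $g(x)=0$. Put $v_0=\nabla d_{\mathcal S}(x)$ and $w=v+v_0$. The closest point of $x$ in $\mathcal S$ is $x-(1-u)v_0$, so

$$|w|\ge(1-u)|w|\ge d_{\mathcal S}(q+v)\ge1-\gamma'-(1-3m)\ge2m.$$

Therefore $\langle w,v_0\rangle=|w|^2/2>0$ and $\langle w,v'\rangle>|w|^2/2-m|w|\ge0$ for all $v'\in V(x)$. So $w$ ascends $d_Q$, $d_{\mathcal S}$ and $g$.

Apply Lemma 12 twice, with $f=d_Q$ and with $f=d_{\mathcal S}$, taking $[a,b]=[m,1-m]$ and $c=1-2m$. Both $Q^{\boxplus c}$ and $\mathcal S^{\boxplus c}$ are isotopic to $\{g\le0\}$. The isotopies can fix $\mathcal S$, because $d_Q\le1-3m$ and $g<0$ on $\mathcal S$. ∎

### A.3 Manifolds with positive reach

**Lemma 13.** *Let $q_0\in\mathcal M$. Split a vector $y-q_0$ into its tangential and normal parts at $q_0$, of lengths $\alpha$ and $\beta$ respectively. Then*

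$$1-\sqrt{\alpha^2+(1-\beta)^2}\ \le\ d_{\mathcal M}(y)\ \le\ \sqrt{\alpha^2+(1+\beta)^2}-1.$$

*Proof.* Let $C$ be the unit sphere about $q_0$ in the affine normal space. Every point of $C$ is at distance 1 from $\mathcal M$. The two square roots are the least and the greatest distance from $y$ to a point of $C$. The lower bound follows at once.

Suppose that the upper bound fails. Then each segment $[y,c]$ with $c\in C$ is covered by the open balls of radius $d_{\mathcal M}(y)$ about $y$ and of radius 1 about $c$. These balls miss $\mathcal M$, so $C$ is null-homotopic in $\mathbb R^d\setminus\mathcal M$.

However, $C$ bounds a normal disc that meets $\mathcal M$ only at $q_0$, and transversally. So $C$ has odd linking number with the component of $\mathcal M$ through $q_0$, a contradiction. ∎

**Lemma 14.** *Let $t=\frac38$ and $s=\frac58$, and let $v$ be a unit vector. Suppose that $d_{\mathcal M}(x-tv)<t$ and $d_{\mathcal M}(x+sv)>s$. Then $0<d_{\mathcal M}(x)<\frac34$ and $\langle v,\nabla d_{\mathcal M}(x)\rangle>0$.*

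*Proof.* The first claim is the triangle inequality. Let $q_0$ be the closest point of $x$, and put $T=d_{\mathcal M}(x)^2\in(0,\frac9{16})$. Let $\tau\in[0,1]$ be the squared length of the tangential part of $v$ at $q_0$.

Suppose that $\langle v,\nabla d_{\mathcal M}(x)\rangle\le0$. The normal parts of $x-tv-q_0$ and $x+sv-q_0$ then have lengths

$$b_-\ge\beta_-:=\sqrt{T+t^2(1-\tau)}\qquad\text{and}\qquad b_+\le\beta_+:=\sqrt{T+s^2(1-\tau)}.$$

The lower bound of Lemma 13 gives $t^2\tau+(1-b_-)^2>s^2$. Since $b_-<\frac98$, this forces $b_-\le1$, so the inequality also holds with $\beta_-$ in place of $b_-$. It then reads $2\beta_-<2t+T$. Squaring gives

$$t^2\tau>T(s-T/4). \tag{5}$$

The upper bound of Lemma 13 gives $s^2\tau+(1+\beta_+)^2>(1+s)^2$, that is, $2\beta_+>2s-T>0$. Squaring gives

$$s^2\tau<T(1+s-T/4). \tag{6}$$

Since $\tau\le1$, inequality (5) yields $(4T-1)(4T-9)>0$, and hence $T<\frac14$. Eliminating $\tau$ between (5) and (6) yields
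$$s^3-t^2(1+s)<(s^2-t^2)\,T/4,$$
which is $\frac1{64}<\frac T{16}$. Hence $T>\frac14$, a contradiction. ∎

**Proof of Theorem 6.** Since $h<\frac38$, Lemma 2 gives $\Psi(\frac58)<(1-\delta)^2$. Choose $\eta$ so small that $\Phi(\frac58)<\rho^2$.

Every plausible point $q$ satisfies $d_{\mathcal M}(q)<\frac38$. Otherwise, some $y$ with $|y-q|\le\frac58$ would have $d_{\mathcal M}(y)\ge1$. Then $d_P(y)^2>\rho^2>\Phi(|y-q|)$, which is impossible. In particular, $d_{\mathcal M}<\frac34$ on $X$.

Every point $z$ with $d_P(z)\ge\rho$ satisfies $\Psi(d_{\mathcal M}(z))\ge\rho^2>\Psi(\frac58)$, and so $d_{\mathcal M}(z)>\frac58$.

By (Q2) and Lemma 14, the vector $\nabla d_{\mathcal M}(x)$ ascends $d_Q$ whenever $d_Q(x)=\frac38$. Together with (Q1), this shows that $X$ meets each unit normal segment of $\mathcal M$ in an initial subsegment. Thus $X$ deformation-retracts onto $\mathcal M$ along the closest point projection. Lemma 12, with $f=d_{\mathcal M}$ and $g=d_Q-\frac38$, gives the isotopy. ∎

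**Proof of Theorem 7.** We show that the sample yields a sample of an inner parallel set of twice the reach, and then apply Theorem 5.

Let $\varphi$ be the signed distance to $\mathcal M$, positive inside $\Omega$. It is 1-Lipschitz, and $C^1$ on $\{|\varphi|<1\}$. Put $\mathcal S_\pm=\{\pm\varphi\ge1\}$.

We have $d_{\mathcal S_+}\ge1-\varphi$, with equality on $\{|\varphi|<1\}$, as one sees by following the normal line. On that set, a shortest segment from $x$ to $\mathcal S_+$ must have direction $\nabla\varphi(x)$, so it is unique. Thus $\mathcal S_+$ has reach at least 2, and $\mathcal S_+^{\boxplus1}=\Omega$. The set $\mathcal S_-$ is a retract of the exterior of $\Omega$, so it is connected.

For small $\eta$, define $h_\eta\in[0,1)$ by $\Psi(1-h_\eta)=(1-\delta-\eta)^2$. Then $h_\eta\to h$ as $\eta\to0$. Let

$$Z=\{z\in G: d_P(z)\ge1-\delta-\eta\}.$$

By Lemma 2, each point of $Z$ has $d_{\mathcal M}\ge1-h_\eta$. It is therefore within $h_\eta$ of the set $\mathcal S_\pm$ on its own side. Also, every lattice point within $\eta$ of $\mathcal S_\pm$ belongs to $Z$. So $Z\cap\Omega$ is an $(\eta,h_\eta)$-sample of $\mathcal S_+$.

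To compute $Z\cap\Omega$, join two points of $Z$ by an edge when their distance is less than
$$\Lambda=2\sqrt{(1-\delta-\eta)^2-\varepsilon^2}.$$
Along such an edge, $d_P^2>(1-\delta-\eta)^2-\Lambda^2/4=\varepsilon^2$, so no edge meets $\mathcal M$.

By hypothesis, $h_\eta+2\eta<\Lambda$ for small $\eta$. Since $\mathcal S_-$ is connected, the points of $Z\setminus\Omega$ form a single component of this graph, namely the infinite one. Since $\mathcal M$ is connected, $P$ has diameter $O(n)$. The remaining components can thus be found by examining $O(n^d)$ lattice points.

Finally, $h<2(1-J_d)$ implies that
$$2-h_\eta>\max\Big\{J_d(2+\eta),\ \sqrt{\eta(2+\eta)}\Big\}$$
for small $\eta$. Theorem 5(a), applied to $\mathcal S_+$ with reach 2 and sample $Z\cap\Omega$, returns a finite union of balls that is ambient isotopic to $\mathcal S_+^{\boxplus1}=\Omega$. ∎
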